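\documentclass{elsart}

\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Conformally symmetric wormholes inspired by non-commutative geometry without a cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known wormholes that combine a non-commutative energy density with a conformal Killing vector (CKV) have to be cut off at a finite radius. For the Lorentzian density and an arbitrary CKV, we determine when the cut-off can be removed. An arbitrarily small positive cosmological constant is enough. There is then a unique solution with a regular cosmological horizon on each side of the throat, and it extends to an analytic, geodesically complete spacetime joining asymptotically de Sitter universes. Without a cosmological constant exactly one solution has a flat end, and none has two. This obstruction is general: a stationary, globally hyperbolic spacetime with an asymptotically flat end is either conformal to Minkowski space or has at most four independent CKVs, all commuting with the time translation. The proof uses no field equation or energy condition and allows ergoregions. In particular, no spherical or rotating axisymmetric wormhole of this kind has a proper CKV.
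\end{abstract}

\end{frontmatter}

\section{INTRODUCTION}

A traversable {\it wormhole} joins two regions of spacetime through a throat that signals can cross in both directions \cite{MT}. A static spherical wormhole has two free functions, the shape function and the redshift function, so two physical inputs are needed to specify it.

Non-commutative geometry offers the first input. It replaces a point mass by a distribution of finite width, which may be Gaussian \cite{NSS} or Lorentzian \cite{NM}, and this fixes the shape function. The second input may be an equation of state, as in the recent work \cite{BDS}, or a conformal Killing vector (CKV), that is, a solution of
\begin{equation}
L_\xi g_{\mu\nu}=\psi g_{\mu\nu}. \label{ckv}
\end{equation}
A CKV is called {\it proper} if $\psi$ is not constant.

Rahaman et al. combined a static CKV with the Gaussian density \cite{R1} and with the Lorentzian density \cite{R2}. In both cases $g_{tt}\propto r^2$, and the solution is cut off and matched to a Schwarzschild exterior, where the conformal symmetry is lost. Kuhfittig \cite{K} showed that the cut-off can be placed where the surface stresses vanish. Earlier, B\"ohmer, Harko and Lobo \cite{BHL} had allowed $\xi$, but not $\psi$, to depend on time, and had obtained asymptotically flat solutions for other densities. They left the case $\psi=\psi(t,r)$ for future work. We shall see that their solutions are flat at both ends only if a thin shell is placed at the throat.

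There are also general restrictions on CKVs in asymptotically flat spacetimes. Garfinkle \cite{G} excluded proper CKVs in vacuum spacetimes with positive Bondi energy. Eardley et al. \cite{EIMM} showed that, under the dominant energy condition, only Minkowski space has a CKV asymptotic to a dilation. Neither result covers wormholes, whose matter violates the null energy condition. The recent study of conformal groups in Ref. \cite{GZ} concerns a different class, the spacetimes without observer horizons.

In this letter we ask whether a wormhole can keep its conformal symmetry all the way from one asymptotic region to another. The answer is yes with a cosmological constant $\Lambda$, however small. For $\Lambda>0$ the solution is unique, needs a time-dependent $\psi$, and tends to that of Ref. \cite{R2} as $\Lambda\to0$. Wormholes with de Sitter ends were constructed before, without imposing conformal symmetry, in Refs. \cite{LLO,BBS}. For flat ends the answer is no, in every metric theory of gravity, and rotation does not help.

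The plan is as follows. Sec. 2 gives the condition for a CKV and the field equations. In Sec. 3 we solve them for the Lorentzian density and find the global structure of the solutions (Theorems 1 and 2). Sec. 4 proves the general obstruction (Theorems 3 and 4), and Sec. 5 collects the conclusions.

\section{CONFORMAL KILLING VECTORS AND BASIC EQUATIONS}

The area radius $r$ is not a good coordinate at a throat. We use instead $x=\int dl/r$, where $l$ is the signed proper distance from the throat. Every smooth static spherical metric then reads
\begin{equation}
ds^2=r(x)^2\left[u(x)^2dt^2-dx^2-d\Omega^2\right], \label{metric}
\end{equation}
where $d\Omega^2$ is the metric of the unit sphere. We scale $t$ so that $u(0)=1$, and put
\begin{equation}
N=ru,\qquad w=\frac{r_x}{r},\qquad v=\frac{u_x}{u},\qquad k=\frac{u_{xx}}{u}.
\end{equation}
Subscripts denote derivatives, and $N$ is the lapse.

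We shall use the following standard fact \cite{Ge}. For a CKV in four dimensions, the 15 quantities $J=(\xi^\mu,\,\xi_{[\mu;\nu]},\,\psi,\,\partial_\mu\psi)$ satisfy a closed linear system
\begin{equation}
\partial_\mu J=B_\mu[g]\,J, \label{transport}
\end{equation}
where $B_\mu[g]$ is a universal smooth function of the metric components and their derivatives up to third order. In particular, a CKV on a connected spacetime is determined by the value of $J$ at one point.

The conformal symmetries of (\ref{metric}) were classified in Refs. \cite{MMT,TKC}. We recall the part that we need, with its derivation. The bracket in (\ref{metric}) is a product of two surfaces, and its Weyl tensor is proportional to $k-1$. Where $k\neq1$ this tensor is of type D and singles out the tangent planes of the two factors. A conformal flow preserves these planes, so $\xi=\xi_1+\xi_2$ with one vector field on each factor. The conformal factor of $\xi$ for the product metric is then a function on either factor alone, hence constant. Integrating the divergence of $\xi_2$ over the sphere shows that it is zero. Thus $\xi_1$ and $\xi_2$ are Killing vectors of the factors.

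Suppose that $k$ is not constant, and take an interval on which $k\ne1$ and $k_x\neq0$. Since $\xi_1$ preserves the curvature of its factor, it preserves $k$ and is parallel to $\partial_t$. Killing's equation makes it a constant multiple of $\partial_t$. So $\xi$ is a time translation plus a rotation on an open set, and by (\ref{transport}) everywhere. A proper CKV therefore requires
\begin{equation}
u_{xx}=ku,\qquad k=\mbox{constant}. \label{ueq}
\end{equation}

Conversely, let (\ref{ueq}) hold and put $v_0=v(0)$. Then $u^2v_x=k-v_0^2$ is constant, and substitution shows that
\begin{equation}
\xi=\dot\chi\,\partial_x-v\chi\,\partial_t,\qquad \ddot\chi(t)=(v_0^2-k)\chi(t), \label{xi}
\end{equation}
is a Killing vector of $u^2dt^2-dx^2$. It is a CKV of (\ref{metric}) with
\begin{equation}
\psi=2\dot\chi(t)\,w(x). \label{psi}
\end{equation}
As $w$ changes sign at the throat, $\xi$ is proper whenever $\chi$ is not constant. Refs. \cite{R1,R2,K} treat the single point $k=v_0=0$ of the $(k,v_0)$ plane, and Ref. \cite{BHL} treats the curve $k=v_0^2$.

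For an anisotropic fluid, Einstein's equations (with $G=c=1$) are
\begin{eqnarray}
r^2(8\pi\rho+\Lambda)&=&1-w^2-2w_x, \label{E1}\\
r^2(8\pi p_r-\Lambda)&=&3w^2+2wv-1, \label{E2}\\
r^2(8\pi p_t-\Lambda)&=&2w_x+w^2+2wv+k. \label{E3}
\end{eqnarray}
Given $\rho(r)$, Eq. (\ref{E1}) determines $r(x)$ and Eq. (\ref{ueq}) determines $u(x)$. The other two equations give the pressures.

\section{THE DENSITY PROFILE AND GLOBAL FEATURES OF THE WORMHOLES}

We take the Lorentzian density of Refs. \cite{NM,R2},
\begin{equation}
\rho(r)=\frac{M\sqrt\phi}{\pi^2(r^2+\phi)^2}, \label{rho}
\end{equation}
with mass $M>0$ and non-commutativity parameter $\phi>0$. Eq. (\ref{E1}) has a unique solution with $r(0)=r_0$ and $w(0)=0$, and this solution is analytic and even in $x$. Its first integral is
\begin{equation}
r_x^2=P(r)\equiv r\left[r-b(r)-\frac{\Lambda r^3}{3}\right],\qquad r_{xx}=\frac12P'(r), \label{P}
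\end{equation}
where $b'=8\pi\rho r^2$. Explicitly,
\begin{eqnarray}
b(r)&=&r_0-\frac{\Lambda r_0^3}{3}+\frac{4M}{\pi}\left[F\left(\frac{r}{\sqrt\phi}\right)-F\left(\frac{r_0}{\sqrt\phi}\right)\right],\\
F(y)&=&\tan^{-1}y-\frac{y}{1+y^2}.
\end{eqnarray}
Near infinity $b$ is analytic in $1/r$, and we write $b(\infty)=2m$. The pressures are
\begin{equation}
8\pi p_r=\frac{2-3b/r+2wv}{r^2},\qquad 8\pi p_t=\frac{1+k+2wv}{r^2}-8\pi\rho. \label{press}
\end{equation}

Throughout this section we assume
\begin{equation}
b'(r_0)+\Lambda r_0^2<1,\qquad r_0^2\ge2\phi. \label{adm}
\end{equation}
The first inequality is the flare-out condition $r_{xx}(0)>0$. The second holds for every flaring throat of Ref. \cite{R2}. Indeed, there $\Lambda=0$ and $b=(4M/\pi)F(r/\sqrt\phi)$, so flare-out means $F-yF'>0$ at $y=r_0/\sqrt\phi$. The function $F-yF'$ vanishes at $0$, decreases on $(0,1)$ and increases afterwards. Its value at $\sqrt2$ is $\tan^{-1}\sqrt2-7\sqrt2/9<0$, so $y>\sqrt2$. These throats therefore satisfy (\ref{adm}) for all negative and all sufficiently small positive $\Lambda$.

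As a function of $z=r^2$, the derivative $b'$ is a positive multiple of $z/(z+\phi)^2$, which is decreasing and convex for $z\ge2\phi$. Consider $(P/r)'=1-b'-\Lambda r^2$, which is positive at $r_0$. For $\Lambda\le0$ it increases, so $P>0$ for all $r>r_0$. For $\Lambda>0$ it is concave in $z$ and tends to $-\infty$, so it changes sign exactly once. In that case $P$ has exactly one zero $r_c>r_0$. This zero is simple, and $P<0$ beyond it.

Finally, every zero of $u$ is simple, so it is a pole of $v$. By (\ref{press}), an eigenvalue of the Einstein tensor diverges there unless $w=0$. Thus {\it a zero of $u$ is a curvature singularity unless $r_x$ also vanishes there.}

\subsection{POSITIVE COSMOLOGICAL CONSTANT}

For $\Lambda>0$ the radius increases from $r_0$ to $r_c$ as $|x|$ increases from $0$ to
\begin{equation}
x_c=\int_{r_0}^{r_c}\frac{dr}{\sqrt{P(r)}}<\infty .
\end{equation}
We ask that, on each side of the throat, $r$ increase up to a regular Killing horizon. By the last observation the horizons must lie at $x=\pm x_c$. The only solution of (\ref{ueq}) with $u(0)=1$ that vanishes at $\pm x_c$ and is positive in between is $u=\cos\kappa x$, with $\kappa=\pi/(2x_c)$. Hence $k=-\kappa^2$, $v_0=0$ and
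\begin{equation}
ds^2=r(x)^2\left[\cos^2\kappa x\,dt^2-dx^2-d\Omega^2\right]. \label{dS}
\end{equation}
Since $k\ne1$, the CKVs are the Killing vectors of the two factors. They are spanned by $\partial_t$, the rotations and the fields (\ref{xi}) with $\chi=e^{\pm\kappa t}$. By (\ref{psi}), every proper CKV has a time-dependent $\psi$.

To extend (\ref{dS}), take the two-dimensional de Sitter space
\begin{equation}
Z_1^2+Z^2-Z_0^2=1,\qquad ds_2^2=\kappa^{-2}(dZ_0^2-dZ_1^2-dZ^2).
\end{equation}
Setting $Z=\sin\kappa x$ and $(Z_0,Z_1)=\cos\kappa x\,(\sinh\kappa t,\cosh\kappa t)$ turns (\ref{dS}) into
\begin{equation}
ds^2=r(Z)^2\left[ds_2^2-d\Omega^2\right]. \label{global}
\end{equation}
By (\ref{P}), $r(x)$ is even about $x_c$, so near $x_c$ it is an analytic function of $(x_c-x)^2$. Also, $Z=\cos\kappa(x_c-x)$ is an invertible analytic function of $(x_c-x)^2$. Hence $r$ is analytic in $Z$ at $Z=1$, and by symmetry at $Z=-1$.

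For $|Z|=\cosh\kappa\tau$ the continuation replaces $(x_c-|x|)^2$ by $-\tau^2$, and therefore obeys $r_\tau^2=-P(r)$. The radius grows from $r_c$ to infinity in the finite time
\begin{equation}
\tau_\infty=\int_{r_c}^\infty\frac{dr}{\sqrt{-P(r)}}.
\end{equation}
Thus (\ref{global}) is analytic on the whole region $|Z|<\cosh\kappa\tau_\infty$, and all six CKVs are defined there. The stress tensor is analytic too. Its eigenvalues are still given by (\ref{rho}) and (\ref{press}), with $T^t{}_t=\rho$ and $wv=-\kappa^2Zr_Z/r$. As usual, $\partial_t$ is spacelike beyond the horizons.

Near $\tau_\infty$ we have
\begin{equation}
\left(\frac{d}{d\tau}\frac1r\right)^2=\frac\Lambda3-\frac1{r^2}+\frac{b}{r^3}. \label{scri}
\end{equation}
The right side is analytic in $1/r$ and positive at $1/r=0$. So $1/r$ and $ds^2/r^2$ extend analytically to a spacelike conformal boundary, on which the gradient of $1/r$ has squared norm $\Lambda/3$. In this sense the spacetime is asymptotically de Sitter. Since $r_Z=O(r^2)$, the pressures are $O(1/r)$.

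It remains to check geodesic completeness. Consider a geodesic with affine parameter $s$, squared tangent norm $\epsilon\in\{0,\pm1\}$, Killing energy $E$ and total angular momentum $L$. Let a dot here denote $d/d\sigma$, where $d\sigma=ds/r^2$. The motion on the hyperboloid has the Lagrangian $\frac12(ds_2/d\sigma)^2+\frac12\epsilon r^2$, with
\begin{equation}
(ds_2/d\sigma)^2=L^2+\epsilon r^2,\qquad Z_1\dot Z_0-Z_0\dot Z_1=\kappa E.
\end{equation}
This gives
\begin{eqnarray}
&&\dot Z^2=\kappa^2\left[E^2+(Z^2-1)(L^2+\epsilon r^2)\right], \label{geo1}\\
&&\ddot Z_0=\mu Z_0,\qquad \ddot Z_1=\mu Z_1,\qquad \mu=\kappa^2(L^2+\epsilon r^2+\epsilon Zrr_Z). \label{geo2}
\end{eqnarray}
As $Z$ is bounded, (\ref{geo1}) yields $|dr/ds|=r^{-2}|r_Z\dot Z|\le Cr$ for some constant $C$. So on a bounded interval of $s$ the radius is bounded, and hence so are $\dot Z$ and $\mu$. The range of $\sigma$ is bounded because $r\ge r_0$. The linear equations (\ref{geo2}) then bound $Z_0$, $Z_1$ and their derivatives. The geodesic stays in a compact subset of the tangent bundle, and so it can be continued. We have proved the following.

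\medskip\noindent{\bf Theorem 1.} {\it Let $\Lambda>0$, and let $M$, $\phi$, $r_0$ satisfy (\ref{adm}). There is exactly one static spherical wormhole with density (\ref{rho}), throat radius $r_0$ and a proper CKV in which $r$ increases up to a regular Killing horizon on each side of the throat. It is given by (\ref{dS}). Its extension (\ref{global}) is analytic, geodesically complete and asymptotically de Sitter on both sides, and has the conformal algebra $so(2,1)\oplus so(3)$.}
\medskip

The lapse is positive between the horizons, so the throat can be crossed both ways. The extension has two throats, at $Z=0$ with $Z_1>0$ and with $Z_1<0$. Its universal cover is a chain of universes, each joined to the next by one throat. Now let $\Lambda\to0$ at fixed $M$, $\phi$, $r_0$. Continuous dependence in (\ref{E1}) gives $x_c\to\infty$, so $\kappa\to0$. On bounded ranges of $x$, the metric (\ref{dS}) therefore tends to the solution $u=1$ of Ref. \cite{R2}.

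\subsection{VANISHING AND NEGATIVE COSMOLOGICAL CONSTANT}

For $\Lambda=0$, Eq. (\ref{P}) gives $|x|=\ln r+\mbox{constant}+O(1/r)$, so $x$ covers the real line. Since $w$ vanishes only at the throat, the solution is free of singularities exactly when $u$ has no zero. This means
\begin{equation}
u=\cosh\kappa x-a\sinh\kappa x,\qquad \kappa\ge0,\quad |a|\le1, \label{family}
\end{equation}
where now $k=\kappa^2$. If $|a|<1$, the lapse grows like $r^{1+\kappa}$ at both ends. If $|a|=1$, it behaves like $r^{1-\kappa}$ at one end and like $r^{1+\kappa}$ at the other.

Geodesics satisfy
\begin{equation}
\left(\frac{dl}{ds}\right)^2=\frac{E^2}{N^2}-\frac{L^2}{r^2}-\epsilon\le\frac{E^2}{N^2}+1,
\end{equation}
and can be continued as long as $l$ stays bounded. They are therefore all complete if $\int\min(N,1)\,dl$ diverges at both ends. Radial light rays are incomplete if $\int N\,dl$ converges at one end. Since $|dr/dl|\to1$, the solution is complete except when $|a|=1$ and $\kappa>2$.

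At a flat end $N$ must have a finite positive limit, which forces $|a|=\kappa=1$. Up to the reflection $x\to-x$, this leaves only $u=e^{-x}$. With $\varrho=e^x$ the metric becomes
\begin{equation}
ds^2=N^2\left[dt^2-d\varrho^2-\varrho^2d\Omega^2\right],\qquad 0<\varrho<\infty. \label{flat}
\end{equation}
After a constant rescaling of $t$ and $\varrho$, the lapse on the side $x>0$ is
\begin{equation}
N=\exp\int_r^\infty\left[\frac{1}{\sqrt{1-b(\bar r)/\bar r}}-1\right]\frac{d\bar r}{\bar r}=1+\frac mr+O(r^{-2}). \label{lapse}
\end{equation}
This end is asymptotically flat, with ADM mass $m$ and Komar mass $-m$. At the other end $N$ grows like $r^2$.

Eq. (\ref{lapse}) is the asymptotically flat redshift function of Ref. \cite{BHL}, evaluated for the density (\ref{rho}). Using it on both sides of the throat amounts to taking $u=e^{-|x|}$, for which $u_{xx}/u=1-2\delta(x)$. By (\ref{E3}) the throat then carries a thin shell with surface pressure $-1/(4\pi r_0)$, whatever the shape function.

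For $\Lambda<0$, the integral $x_\infty=\int_{r_0}^\infty dr/\sqrt P$ converges. Take any solution of (\ref{ueq}) that is positive on $[-x_\infty,x_\infty]$, for example $u=1$. Then $N$ has a positive lower bound and $l$ covers the real line, so the spacetime is complete. The analogue of (\ref{scri}) is $[(1/r)_x]^2=-\Lambda/3+r^{-2}-br^{-3}$. It gives an analytic timelike conformal boundary at each end. Collecting these cases, we obtain the following.

\medskip\noindent{\bf Theorem 2.} {\it Let (\ref{adm}) hold. For $\Lambda=0$, the singularity-free static spherical wormholes with density (\ref{rho}), throat radius $r_0$ and a proper CKV are exactly those given by (\ref{family}). They are geodesically complete unless $|a|=1$ and $\kappa>2$. Up to reflection, only (\ref{flat}) has an asymptotically flat end, and none has two. For $\Lambda<0$, every solution of (\ref{ueq}) that is positive on $[-x_\infty,x_\infty]$ gives a complete wormhole with two asymptotically anti-de Sitter ends.}

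\section{ASYMPTOTIC FLATNESS AND CONFORMAL SYMMETRY}

One might hope to obtain two flat ends by changing the density or the theory of gravity, or by letting the wormhole rotate. To exclude this, we now drop both the field equations and spherical symmetry. Let $\Sigma$ be a connected three-manifold without boundary, and consider on $\mathbb R\times\Sigma$ a smooth metric
\begin{equation}
g=Vdt^2-2\beta_i\,dy^idt-\gamma_{ij}\,dy^idy^j .
\end{equation}
We make three assumptions.

(A1) $T=\partial_t$ is a Killing vector. It need not be timelike everywhere.

(A2) The slices of constant $t$ are spacelike Cauchy surfaces.

(A3) There is at least one asymptotically flat end. That is, a closed subset $\mathcal E\subset\Sigma$ is diffeomorphic to $\{y\in\mathbb R^3:|y|\ge R\}$, and on it, for some $\delta>0$,
\begin{equation}
\partial^\alpha(g_{\mu\nu}-\eta_{\mu\nu})=O(|y|^{-|\alpha|-\delta}),\qquad |\alpha|\le3,
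\end{equation}
where $\eta$ is the Minkowski metric.

If $\Sigma$ consists of a compact core and finitely many flat ends, spacelike slices are automatically Cauchy surfaces, because $\gamma$ is complete and the coordinate speed of light is bounded. The assumptions therefore cover the smooth asymptotically flat wormholes of Morris and Thorne \cite{MT} and of Teo \cite{Teo}, including those with an ergoregion. We shall increase $R$ whenever convenient, and we write $\mathfrak c$ for the Lie algebra of CKVs. These vector fields are not assumed to be complete.

\subsection{THE ASYMPTOTIC FORM OF A CKV}

We sort the CKVs by their growth at infinity, as Beig and Chru\'sciel did for Killing vectors \cite{BC}. Put $z=(t,y)$. For large $\lambda$, define the components
\begin{equation}
g_\lambda(z)=g(\lambda z),\qquad \xi_\lambda(z)=\lambda^{-1}\xi(\lambda z).
\end{equation}
Then $\xi_\lambda$ is a CKV of $g_\lambda$, with data $J_\lambda(z)=\lambda^DJ(\lambda z)$. Here $D$ acts as $-1,0,0,1$ on the four blocks of $J$. By (A3), $B_\mu[g_\lambda]=B_\mu[\eta]+O(\lambda^{-\delta})$ on compact subsets of $\{y\neq0\}$.

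Fix $z_0=(0,1,0,0)$ and let $Y(s)=J_\lambda(z_0)$ with $\lambda=e^s$. Eq. (\ref{transport}) gives
\begin{equation}
\frac{dY}{ds}=\left[H+O(e^{-\delta s})\right]Y,\qquad H=D+z_0^\mu B_\mu[\eta]. \label{lev}
\end{equation}
In flat space the error term is absent. The 15 flat generators are homogeneous polynomials of degree $d=0$ (translations), $d=1$ (rotations, boosts and the dilation) or $d=2$ (special conformal fields). They satisfy $\xi_\lambda=\lambda^{d-1}\xi$. Their data at $z_0$ thus form a basis of eigenvectors of $H$, with eigenvalues $d-1$.

We now apply Levinson's theorem \cite{Ea}. If a constant matrix has a basis of eigenvectors $Y_j$ with eigenvalues $h_j$, and it is perturbed by a continuous integrable matrix, then the perturbed system has a basis of solutions $e^{h_js}(Y_j+o(1))$. So for each CKV $\xi\ne0$ there is a $d\in\{0,1,2\}$ such that $e^{(1-d)s}Y(s)$ tends to the data of a nonzero flat generator $\xi^\infty$ of degree $d$. Integrating (\ref{transport}) along paths from $z_0$ extends this convergence to compact subsets of $\{y\ne0\}$. Since $J$ determines the first derivatives of $\xi$, we obtain
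\begin{equation}
\lambda^{-d}\xi(\lambda z)\to\xi^\infty(z)\quad\mbox{in }C^1\mbox{ on compact subsets of }\{y\neq0\}. \label{lead}
\end{equation}
We call $d$ the degree of $\xi$, and $\xi^\infty$ its leading part.

Let $\xi$ and $\zeta$ have degrees $d$ and $d'$. By (\ref{lead}), $\lambda^{1-d-d'}[\xi,\zeta](\lambda z)$ tends to $[\xi^\infty,\zeta^\infty]$. If this limit is nonzero, it is the leading part of $[\xi,\zeta]$. Otherwise $[\xi,\zeta]$ vanishes or has degree less than $d+d'-1$. In particular, every CKV of degree $0$ commutes with $T$.

We single out two kinds of CKV:

(I) $\xi^\infty$ is a translation with nonzero spatial part ${\bf e}$, and $[T,\xi]=0$;

(II) $\xi^\infty$ is the dilation $z^\mu\partial_\mu$ plus a spatial rotation (possibly zero), and $[T,\xi]=T$.

Suppose that neither kind exists. A CKV of degree $0$ then has leading part $c\,\partial_t$. It equals $cT$, since $\xi-cT$ tends to zero and so can have no degree.

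For a CKV of degree $1$, the field $[\partial_t,\xi^\infty]$ is the sum of $c\,\partial_t$, where $c$ is the coefficient of the dilation, and a spatial translation coming from the boost. The absence of (I) removes the boost and gives $[T,\xi]=cT$. The absence of (II) gives $c=0$. So $\xi^\infty$ is a rotation and $[T,\xi]=0$.

A CKV of degree $2$ would have $\xi^\infty=2\eta(a,z)z-\eta(z,z)a$ for some $a=(a^0,{\bf a})\ne0$, and
\begin{equation}
[\partial_t,\xi^\infty]=2a^0z^\mu\partial_\mu-2\left({\bf a}\cdot y\,\partial_t+t\,{\bf a}\cdot\partial_y\right).
\end{equation}
This would be the leading part of $[T,\xi]$. It has degree $1$ and is not a rotation, so degree $2$ does not occur.

Hence, in the absence of (I) and (II), all CKVs commute with $T$. The map $\xi\mapsto\lim_{\lambda\to\infty}\xi_\lambda$ is then a homomorphism from $\mathfrak c$ to $so(3)$ with kernel $\mathbb RT$.

\subsection{TRANSLATIONS AND DILATIONS}

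We now show that a CKV of either kind makes the whole spacetime conformal to Minkowski space. Let $U$ be the component of $\{V>0\}\subset\Sigma$ that contains $\mathcal E$. Over $U$,
\begin{equation}
\frac gV=(dt+A)^2-h,\qquad A=-\frac\beta V,\qquad h=\frac\gamma V+A\otimes A. \label{opt}
\end{equation}
Here $h$ is Riemannian, $h\ge\gamma/V$ and $|A|_h<1$.

Every regular curve $y(s)$ in $U$ of finite $h$-length has an endpoint in $\Sigma$. To see this, lift it to a null curve by setting $dt/ds=|y_s|_h-A(y_s)$. This rate lies between $0$ and $2|y_s|_h$, so $t$ increases and stays bounded. Without an endpoint, the lift would be future inextendible and would miss a later slice, contrary to (A2).

Let $\xi$ be a CKV with $[T,\xi]=cT$. It projects to a smooth vector field $X$ on all of $\Sigma$, and $\psi$ is independent of $t$. From $V=g(T,T)$ we get
\begin{equation}
X(V)=(\psi-2c)V. \label{XV}
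\end{equation}
Hence $L_\xi(g/V)=2c\,g/V$. Since $dt+A=g(T,\cdot)/V$, we also have $L_\xi(dt+A)=c\,(dt+A)$. Therefore
\begin{equation}
L_Xh=2c\,h,\qquad L_X\,dA=c\,dA. \label{hom}
\end{equation}

The $h$-speed of a flow line of $X$ in $U$ is proportional to $e^{cs}$. On a bounded parameter interval the line has finite length, so it has an endpoint in $\Sigma$ and can be continued. By the linear equation (\ref{XV}) it stays in $U$. Thus $X$ has a complete flow $\Phi_s$ on $U$, which multiplies distances by $e^{cs}$. Define $Q=|{\rm Riem}(h)|_h+|dA|_h^2$. By (\ref{hom}),
\begin{equation}
Q(p)=e^{2cs}Q(\Phi_sp). \label{Q}
\end{equation}

{\it Kind (I).} Here $c=0$ and $X={\bf e}+o(1)$ on $\mathcal E$. Choose $p\in\mathcal E$ with ${\bf e}\cdot y$ large. Along its forward orbit ${\bf e}\cdot y$ grows at a rate of at least $|{\bf e}|^2/2$, so $\Phi_sp$ goes to infinity in $\mathcal E$. For large $s$, any given closed $h$-ball about $p$ is therefore mapped isometrically onto a compact ball far out in $\mathcal E$. It follows that $(U,h)$ is complete. Since $Q\to0$ at infinity, (\ref{Q}) gives $Q=0$ on $U$. Every loop in $U$ is carried into the simply connected set $\mathcal E$, so $U$ is simply connected.

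{\it Kind (II).} Here $c=1$, and we may assume $X\cdot y\ge|y|^2/2$ on $\mathcal E$. The backward orbit of a point $p\in U$ has finite length, so it converges to a point $q\in\Sigma$, which must be a zero of $X$. For compact $K\subset U$, the points of $\Phi_sK$ lie within $h$-distance $O(e^s)$ of $\Phi_sp$. Near $q$, the metric $h\ge\gamma/V$ is bounded below by a positive multiple of $\gamma$. Hence $\Phi_sK\to q$ uniformly as $s\to-\infty$.

Let $W$ be the union of the orbits through the sphere $\partial\mathcal E$. It is open, because $X$ is transverse to $\partial\mathcal E$, and it does not contain the zero $q$. The spheres $\Phi_s(\partial\mathcal E)$ leave every compact set as $s\to+\infty$ and shrink to $q$ as $s\to-\infty$. So $W$ is also closed in the connected set $\Sigma\setminus\{q\}$. It follows that $\Sigma\setminus\{q\}=W\subset U$.

If $V(q)=0$, then $q$ is a minimum of $V$, so $V\le C\ell^2$ near $q$, where $\ell$ is the $\gamma$-distance from $q$. Since $h\ge\gamma/V$, every curve ending at $q$ would have $h$-length at least $C^{-1/2}\int_0d\ell/\ell=\infty$. This contradicts the construction of $q$. Hence $q\in U$.

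We can now use the classical argument for homotheties \cite{Ko}. The backward flow maps any closed ball about $q$ onto an arbitrarily small one. So $U$ is complete and simply connected, and letting $s\to-\infty$ in (\ref{Q}) gives $Q=0$.

For both kinds, $(U,h)$ is complete, simply connected and flat, so it is Euclidean space. The sphere $\partial\mathcal E$ divides it into a bounded part and an unbounded part, and the latter is the interior of $\mathcal E$. Thus $U$ is the union of $\mathcal E$ and a compact set. It is closed as well as open in $\Sigma$, so $U=\Sigma$. Finally, $dA=0$ gives $A=df$, and (\ref{opt}) is the Minkowski metric with time coordinate $t+f$. Together with Sec. 4.1 and Eq. (\ref{XV}), this proves the following.

\medskip\noindent{\bf Theorem 3.} {\it Under (A1)--(A3), one of the following holds.

(a) $\Sigma$ is diffeomorphic to $\mathbb R^3$, $V>0$ everywhere, and $(\mathbb R\times\Sigma,\,g/V)$ is isometric to Minkowski space.

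(b) Every CKV commutes with $T$ and satisfies $\xi(V)=\psi V$. The quotient $\mathfrak c/\mathbb RT$ is isomorphic to a subalgebra of $so(3)$, so $\dim\mathfrak c$ is $1$, $2$ or $4$.}

\subsection{CONSEQUENCES FOR WORMHOLES}

A wormhole has a second end or a handle, so $\Sigma$ is not $\mathbb R^3$ and case (b) applies. If the wormhole is spherically symmetric, $T$ and the three rotations already span $\mathfrak c$.

Suppose instead that it is axisymmetric and has a CKV that is not a Killing vector. Then $\dim\mathfrak c\ge3$, so $\dim\mathfrak c=4$. By Sec. 4.2, the projections $X$ form an algebra $so(3)$ of complete Killing fields of $(U,h)$ that preserve $dA$. A finite-dimensional algebra of complete vector fields integrates to a group action \cite{Pa}, here of $SU(2)$.

The orbits are compact, while $U$ is connected and non-compact, so no orbit is three-dimensional. As $so(3)$ has no two-dimensional subalgebra, each orbit is a point or is covered by the sphere $SU(2)/U(1)$. At a point of a two-dimensional orbit, the isotropy circle rotates the tangent plane and fixes the normal. The invariant form $dA$ therefore has only a tangential component. Its pull-back to the sphere is invariant and exact, hence zero. The fixed points of a nontrivial isometric action have empty interior, so $dA=0$ throughout $U$. Since $dA$ measures the twist of $T$, the wormhole does not rotate. We have thus shown the following.

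\medskip\noindent{\bf Theorem 4.} {\it Let (A1)--(A3) hold, with $\Sigma$ not diffeomorphic to $\mathbb R^3$. Suppose that the spacetime is spherically symmetric, or that it is axisymmetric with $dA\ne0$ somewhere in $U$. Then every CKV is a Killing vector.}
\medskip

Some symmetry assumption is needed here. Multiplying an axisymmetric wormhole by a non-axisymmetric factor turns its axial Killing vector into a proper CKV. Theorem 3 shows that proper CKVs arise only through such rescalings, since each is a Killing vector of $g/V$ wherever $V\neq0$.

None of the assumptions (A1)--(A3) can be omitted, as the solutions of Sec. 3.2 with $\Lambda=0$ show. The wormhole $u=1$ of Ref. \cite{R2} has a proper CKV and fails only (A3). The wormhole (\ref{flat}) has 15 CKVs and fails only (A2). For (A1), use the same function $r(x)$ in
\begin{equation}
ds^2=r(x)^2\left[dt^2-dx^2-\cosh^2t\,d\Omega^2\right],
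\end{equation}
which is the Lorentzian continuation of a conformally flat Euclidean wormhole of the type used by Hawking \cite{H}. This metric is globally hyperbolic and even in $x$. It equals $(re^{-x})^2\eta$, with Minkowski time $e^x\sinh t$ and radius $e^x\cosh t$, so it has 15 CKVs. Its time-symmetric slice $t=0$ has the density (\ref{rho}) and two asymptotically flat ends.

\section{CONCLUDING REMARKS}

We have studied wormholes with the Lorentzian non-commutative density without restricting the form of the CKV, and have followed the solutions through the throat to both ends. The main findings are as follows.

(1) An arbitrarily small positive cosmological constant removes the cut-off of Ref. \cite{R2}. The resulting wormhole is unique for given $M$, $\phi$, $r_0$ and $\Lambda$. It is analytic and geodesically complete, has no shell, and is conformally symmetric everywhere. It belongs to the case $\psi=\psi(t,r)$ left open in Ref. \cite{BHL}.

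(2) For $\Lambda=0$ the regular solutions form the two-parameter family (\ref{family}). Up to reflection, exactly one has a flat end. For $\Lambda<0$ there are complete solutions with two anti-de Sitter ends.

(3) The failure of asymptotic flatness in Refs. \cite{R1,R2,K} is not caused by the choice of density or by Einstein's equations. No smooth stationary wormhole with two flat ends and a compact core, whether spherical or rotating and axisymmetric, has a proper CKV.

The solutions still need exotic matter, since $8\pi(\rho+p_r)=-2w_x/r_0^2<0$ at the throat. In the de Sitter case the pressures decay only like $1/r$, so the geometry approaches de Sitter space more slowly than a vacuum solution does. The Tolman--Oppenheimer--Volkoff equation holds by the Bianchi identity, but it expresses only equilibrium. We make no claim about dynamical stability, which depends on a constitutive law for the perturbed fluid.

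\begin{thebibliography}{99}

\bibitem{MT} M.S. Morris, K.S. Thorne, Am. J. Phys. 56 (1988) 395.

\bibitem{NSS} P. Nicolini, A. Smailagic, E. Spallucci, Phys. Lett. B 632 (2006) 547.

\bibitem{NM} K. Nozari, S.H. Mehdipour, Class. Quantum Grav. 25 (2008) 175015.

\bibitem{BDS} D. Batic, D. Dutykh, M. Essa Sukaiti, arXiv:2603.26257.

\bibitem{R1} F. Rahaman, S. Ray, G.S. Khadekar, P.K.F. Kuhfittig, I. Karar, Int. J. Theor. Phys. 54 (2015) 699, arXiv:1305.4539.

\bibitem{R2} F. Rahaman, S. Karmakar, I. Karar, S. Ray, Phys. Lett. B 746 (2015) 73, arXiv:1406.3045.

\bibitem{K} P.K.F. Kuhfittig, arXiv:1510.05522.

\bibitem{BHL} C.G. B\"ohmer, T. Harko, F.S.N. Lobo, Phys. Rev. D 76 (2007) 084014, arXiv:0708.1537.

\bibitem{G} D. Garfinkle, J. Math. Phys. 28 (1987) 28.

\bibitem{EIMM} D. Eardley, J. Isenberg, J. Marsden, V. Moncrief, Commun. Math. Phys. 106 (1986) 137.

\bibitem{GZ} L. Garc\'ia-Heveling, A. Zeghib, arXiv:2505.11148.

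\bibitem{LLO} J.P.S. Lemos, F.S.N. Lobo, S. Quinet de Oliveira, Phys. Rev. D 68 (2003) 064004.

\bibitem{BBS} K.A. Bronnikov, K.A. Baleevskikh, M.V. Skvortsova, Phys. Rev. D 96 (2017) 124039, arXiv:1708.02324.

\bibitem{Ge} R. Geroch, Commun. Math. Phys. 13 (1969) 180.

\bibitem{MMT} R. Maartens, S.D. Maharaj, B.O.J. Tupper, Class. Quantum Grav. 12 (1995) 2577.

\bibitem{TKC} B.O.J. Tupper, A.J. Keane, J. Carot, Class. Quantum Grav. 29 (2012) 145016, arXiv:1206.6508.

\bibitem{Teo} E. Teo, Phys. Rev. D 58 (1998) 024014.

\bibitem{BC} R. Beig, P.T. Chru\'sciel, Commun. Math. Phys. 188 (1997) 585, arXiv:gr-qc/9610034.

\bibitem{Ea} M.S.P. Eastham, The Asymptotic Solution of Linear Differential Systems, Clarendon Press, Oxford, 1989, Ch. 1.

\bibitem{Ko} S. Kobayashi, Nagoya Math. J. 9 (1955) 39.

\bibitem{Pa} R.S. Palais, A Global Formulation of the Lie Theory of Transformation Groups, Mem. Amer. Math. Soc. 22 (1957).

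\bibitem{H} S.W. Hawking, Phys. Rev. D 37 (1988) 904.

\end{thebibliography}

\end{document}
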